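\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}

\title[Imaginary chaos via spectral truncation]{Imaginary multiplicative chaos: a short proof of the moment bound, with applications to the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Junnila, Saksman and Webb bounded the moments of the imaginary chaos $e^{i\beta X}$ for a general log-correlated field $X$ in $\R^d$. Their proof combines a decomposition theorem for $X$, sharp Onsager inequalities and an enumeration of graphs. We obtain the bound without these, in all dimensions at once and under a weaker hypothesis. The main observation is that the Karhunen--Lo\`eve series of $X$, cut at the eigenvalue $\eps^d$, has pointwise variance at most $\log(1/\eps)+O(1)$. The bound then follows from Gaussian concentration.

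We also include short proofs of their results on tails, on Besov regularity and on the scaling limit of the XOR-Ising model.
\end{abstract}

\maketitle

\section{Introduction}

Section \ref{sec:background} describes the problem and the known approaches to it. The main theorem is stated in Section \ref{sec:results} and its application to the Ising model in Section \ref{sec:isingresults}. Section \ref{sec:outline} says where the proofs are.

\subsection{Background on moments of imaginary chaos}\label{sec:background}

Let $X$ be a centered Gaussian field on a bounded domain $U\subset\R^d$ with covariance
\begin{equation}\label{eq:cov}
C(x,y)=\log\frac1{|x-y|}+g(x,y),
\end{equation}
where $g$ is continuous, integrable and bounded above on $U\times U$. Fix $0<\beta<\sqrt d$. These assumptions are in force throughout. The imaginary chaos $\mu$ is the random distribution obtained by renormalizing $e^{i\beta X}$; see Section \ref{sec:construction}.

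The central result of Junnila, Saksman and Webb \cite{JSW} is that the $2N$th moment of $\mu(f)$ grows at most like $c^NN^{\beta^2N/d}$ when $g$ has some smoothness. Thus $\mu$ can be recognized from its moments, and this is how it is found in the Ising model. Their proof has two steps. The first is an Onsager inequality for $N$ charges with error $O(N)$. In the plane it comes from circle averages, and in other dimensions from the decomposition theorem of a companion paper \cite{JSW2}. The second step, after Gunson and Panta \cite{GP}, classifies and counts nearest-neighbour graphs.

A quicker route exists for fields that come with a good decomposition into independent scales, since one can then bound the increments of a martingale. Guillarmou, Kupiainen and Rhodes \cite{GKR} obtain exponential moments for the Gaussian free field (GFF) in this way, using the heat kernel. The martingale approach to the sine-Gordon model \cite{LRV,BRV} takes such a decomposition as a hypothesis. For general $g$, the constructions of one that we know rely on the decomposition theorems of \cite{JSW2,AJJ}.

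We use the martingale idea too. Our contribution is Lemma \ref{le:KL}, which shows that nothing needs to be constructed: the eigenfunction expansion of $C$ already has the required properties. The corresponding martingale appears in \cite[Lemma 3.5]{JSW}, where pointwise estimates on the expansion are avoided as being difficult.

\subsection{Main results on imaginary chaos}\label{sec:results}

Our main goal is the following form of \cite[Theorems 1.3 and 3.12]{JSW}.

\begin{theorem}\label{th:moments}
Let $K\subset U$ be compact, and let $f$ be bounded, measurable and supported in $K$. Then all moments of $\mu(f)$ are finite. If in addition $g\in H^d_{loc}(U\times U)$, there is a constant $c=c(K,g,\beta)$ such that
\begin{equation}\label{eq:main}
\E|\mu(f)|^{2N}\le c^N\|f\|_{2}^{2N}N^{\beta^2N/d}\qquad\text{for all }N\ge1.
\end{equation}
In that case $\E e^{\lambda|\mu(f)|}<\infty$ for every $\lambda>0$, and the mixed moments of $\mu(f)$ determine its law.
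\end{theorem}

In \cite{JSW} the bound has $\|f\|_\infty$ in place of $\|f\|_2$. The hypothesis there is $g\in C^2$ for $d=2$ and $g\in H^{d+\eps}_{loc}$ for $d\ne2$, and each of these implies ours. The constant depends on the support of $f$, as it does in \cite[Theorem 3.12]{JSW}. The statement in the introduction of \cite{JSW} omits this dependence, but Appendix \ref{app} shows that it cannot be removed.

Theorem \ref{th:moments} gives the tail estimate \cite[Theorem 1.4]{JSW}, here with the same exponent on both sides.

\begin{corollary}\label{co:tails}
Let $g\in H^d_{loc}(U\times U)$ and $f\in C_c^\infty(U)$. There is $c>0$ such that $\P(|\mu(f)|>\lambda)\le\exp(-c\lambda^{2d/\beta^2})$ for large $\lambda$. If $f\ge0$ and $f\not\equiv0$, the reverse inequality holds with another constant.
\end{corollary}

The same tools give the regularity theorem \cite[Theorem 1.2]{JSW}, which needs no smoothness of $g$.

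\begin{theorem}\label{th:regularity}
Let $1\le p,q\le\infty$. The following hold almost surely.
\begin{enumerate}
\item[(i)] If $s<-\beta^2/2$, then $\mu\in B^s_{p,q,loc}(U)$. If also $g$ is bounded, or $X$ is the planar zero-boundary GFF, then $\mu\in B^s_{p,q}(\R^d)$.
\item[(ii)] If $s>-\beta^2/2$, then $\mu\notin B^s_{p,q,loc}(U)$. Moreover, $\mu$ is not a complex measure.
\end{enumerate}
For $p,q<\infty$ the same holds for the Triebel--Lizorkin spaces $F^s_{p,q}$.
\end{theorem}

\subsection{Main result on the Ising model}\label{sec:isingresults}

Let $U\subset\R^2$ be bounded and simply connected, and let $\varphi$ map it conformally onto the upper half-plane. Let $\mu$ be the chaos with $\beta=2^{-1/2}$ of the zero-boundary GFF, whose covariance is
\begin{equation}\label{eq:green}
C(x,y)=\log\left|\frac{\varphi(x)-\overline{\varphi(y)}}{\varphi(x)-\varphi(y)}\right|.
\end{equation}
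Let $\sigma_\delta$ and $\widetilde\sigma_\delta$ be independent critical Ising spin fields in $U$ with mesh $\delta$ and $+$ boundary conditions (see Section \ref{sec:ising}). For real $f\in C_c^\infty(U)$ put
\[
\Phi_\delta(f)=\delta^{-1/4}\int_U f\sigma_\delta\widetilde\sigma_\delta\,dx,\qquad
\Phi(f)=\operatorname{Re}\mu(\kappa f),\qquad
\kappa=\mathcal C^2\Big(\frac{2|\varphi'|}{\operatorname{Im}\varphi}\Big)^{1/4},
\]
where $\mathcal C=2^{5/48}e^{\frac32\zeta'(-1)}$. The next statement is \cite[Theorems 1.5 and 1.6]{JSW}.

\begin{theorem}\label{th:ising}
As $\delta\to0$, $\Phi_\delta(f)$ converges in law to $\Phi(f)$. For real $\psi\in C_c^\infty(U)$, this remains true when the two underlying measures are weighted by $e^{\Phi_\delta(\psi)}$ and $e^{\Phi(\psi)}$, respectively, and normalized.
\end{theorem}

The weighted measures are the magnetically perturbed XOR-Ising model and the sine-Gordon model. As in \cite{JSW}, the proof takes the pointwise limit of the spin correlations from \cite{CHI}. Everything else below uses only textbook facts.

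\subsection{Outline of the article}\label{sec:outline}

Section \ref{sec:prelim} constructs $\mu$ and proves one integral estimate. The proof of Theorem \ref{th:moments} is in Sections \ref{sec:formula} and \ref{sec:growth}, and the rest of Section \ref{sec:basic} treats tails and regularity. Section \ref{sec:ising} is about the Ising model, and Appendix \ref{app} is about the constant in \eqref{eq:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Construction of imaginary chaos}\label{sec:construction}

For a centered Gaussian field $Y$ with finite covariance $D$, write $\wick{e^{\pm i\beta Y(x)}}=e^{\pm i\beta Y(x)+\beta^2D(x,x)/2}$. For charges $q\in\{\pm1\}^N$ we have
\begin{equation}\label{eq:wick}
\E\prod_{j=1}^N\wick{e^{iq_j\beta Y(x_j)}}=W_D(q,x):=\exp\Big(-\beta^2\sum_{j<k}q_jq_kD(x_j,x_k)\Big).
\end{equation}

Following \cite{JSW}, a \emph{standard approximation} of $X$ is a sequence of continuous, centered, jointly Gaussian fields $X_n$, with covariances $C_n$, such that
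\begin{enumerate}
\item[(a)] $\E X_m(x)X_n(y)\to C(x,y)$ in measure as $m,n\to\infty$;
\item[(b)] for some $c_n\searrow0$, $C_n(x,y)=-\log\max(c_n,|x-y|)+O(1)$ on each compact set;
\item[(c)] $C_n(x,y)\le-\log|x-y|+O(1)$ on $U\times U$.
\end{enumerate}
The errors are uniform in $n$. Mollifications of $X$ are the basic example. Put $\mu_n=\1_U\wick{e^{i\beta X_n}}$.

For completeness we recall the convergence argument of \cite[Theorem 1.1]{JSW}. By (c) and $\beta^2<d$,
\begin{equation}\label{eq:L2}
\E|\mu_n(f)|^2\lesssim\iint_{U^2}|f(x)f(y)|\,|x-y|^{-\beta^2}\,dx\,dy\lesssim\|f\|_{L^2(U)}^2 .
\end{equation}
For bounded $f\ge0$,
\[
\E|\mu_n(f)-\mu_m(f)|^2=\iint_{U^2} f(x)f(y)\big(e^{\beta^2C_n(x,y)}+e^{\beta^2C_m(x,y)}-2e^{\beta^2\E X_n(x)X_m(y)}\big)\,dx\,dy.
\]
This tends to $0$, by dominated convergence for the first two terms and Fatou's lemma for the third. By linearity the same holds for all bounded $f$. Take $f(x)=e^{-2\pi i\xi\cdot x}$ and integrate against $(1+|\xi|^2)^s\,d\xi$, using \eqref{eq:L2} for domination. It follows that $\mu_n$ converges in $L^2(\P;H^s(\R^d))$ for $s<-d/2$. The limit $\mu$ is supported in $\overline U$ and has mean $\1_U$. The same computation shows that two jointly Gaussian standard approximations have the same limit if their cross-covariance tends to $C$ in measure. For bounded $f$, $\mu(f)$ denotes the $L^2(\P)$-limit of $\mu_n(f)$.

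\subsection{A nearest-neighbour integral}

For $x_1,\dots,x_N\in\R^d$ and $\eps>0$, let
\[
r_j=\min_{k\ne j}|x_j-x_k|,\qquad R_\eps(x)=\prod_{j=1}^N\max(1,\eps/r_j),
\]
with $\min\emptyset=\infty$. Note that $R_1\le\eps^{-N}R_\eps$ for $\eps\le1$. The splitting into earlier and later points in the next proof is also used, for planar Ising correlations, in \cite{Chains}.

\begin{lemma}\label{le:nn}
For $0<a<d/2$ there is $c=c(a,d)$ such that every bounded integrable $w\ge0$ satisfies
\[
\int R_\eps(x)^a\prod_{j=1}^Nw(x_j)\,dx\le\big(\|w\|_1+cN\eps^d\|w\|_\infty\big)^N .
\]
\end{lemma}

\begin{proof}
Define $R^-$ and $R^+$ like $R_\eps$, with the minimum taken over $k<j$ and over $k>j$, respectively. Then $R_\eps\le R^-R^+$, and reversing the order of the points exchanges the two factors. By Cauchy--Schwarz the integral is at most $\int(R^-)^{2a}\prod_j w(x_j)\,dx$. The $j$th factor of $(R^-)^{2a}$ is at most
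\[
1+\sum_{k<j}\Big(\frac{\eps}{|x_j-x_k|}\Big)^{2a}\1_{\{|x_j-x_k|<\eps\}}.
\]
Integrate over $x_N,x_{N-1},\dots,x_1$ in turn, using $2a<d$.
\end{proof}

\section{Moments, tails and regularity of imaginary chaos}\label{sec:basic}

\subsection{Existence of moments}\label{sec:formula}

We first justify passing to the limit in \eqref{eq:wick}. As in \cite[Proposition 3.6(ii)]{JSW}, a crude use of positive definiteness is enough, because the constants here may depend on $N$ in any way. Write $z^{(1)}=z$ and $z^{(-1)}=\bar z$.

\begin{proposition}\label{pr:formula}
Let $f_1,\dots,f_N$ be bounded and supported in a compact set $K\subset U$. Then each $\mu(f_j)$ has moments of all orders, and
\begin{equation}\label{eq:formula}
\E\prod_{j=1}^N\mu(f_j)^{(q_j)}=\int_{K^N}W_C(q,x)\prod_{j=1}^Nf_j(x_j)^{(q_j)}\,dx .
\end{equation}
Moreover $W_C\lesssim R_1^{\beta^2/2}$ almost everywhere on $K^N$.
\end{proposition}

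\begin{proof}
Put $s_j=\max(c_n,r_j)$ and
\[
G_{jk}=\int_0^1\1_{\{t>s_j\}}\1_{\{t>s_k\}}\,e^{-|x_j-x_k|^2/t^2}\,\frac{dt}t .
\]
This matrix is positive semidefinite, because the Gaussian kernel is. Its diagonal satisfies $G_{jj}\le\log\max(1,1/r_j)$. For $j\ne k$ we have $r_j,r_k\le|x_j-x_k|$, so by (b)
\[
G_{jk}=-\log\max(c_n,|x_j-x_k|)+O(1)=C_n(x_j,x_k)+O(1).
\]
Hence $\sum_{j,k}q_jq_kG_{jk}\ge0$ gives $W_{C_n}\lesssim R_1^{\beta^2/2}$, uniformly in $n$. This majorant is integrable on $K^N$ by Lemma \ref{le:nn}. By \eqref{eq:wick}, $\mu_n(f_j)$ is therefore bounded in every $L^p(\P)$ with $p<\infty$, and so it converges in each of them. Now let $n\to\infty$ in the integrated form of \eqref{eq:wick}, using (a) and dominated convergence.
\end{proof}

\subsection{Growth of moments}\label{sec:growth}

Assume that $g\in H^d_{loc}(U\times U)$. Fix a compact set $V\subset U$ containing the $\eps_0$-neighbourhood of $K$, for some $\eps_0\in(0,1)$. The operator $T$ on $L^2(V)$ with kernel $C$ is positive and Hilbert--Schmidt. Let $\lambda_n$ be its positive eigenvalues and $e_n$ the corresponding real orthonormal eigenfunctions. Then
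\begin{equation}\label{eq:spectral}
C=\sum_n\lambda_n\,e_n\otimes e_n\quad\text{in }L^2(V\times V),\qquad \lambda_ne_n(x)=\langle C(x,\cdot),e_n\rangle .
\end{equation}
We use the second identity to define $e_n$ at every point of $V$.

\begin{lemma}\label{le:KL}
Uniformly in $x\in K$ and $0<\eps\le1$,
\[
\sum_{\lambda_n>\eps^d}\lambda_ne_n(x)^2\le\log\frac1\eps+O(1).
\]
\end{lemma}

\begin{proof}
The sum is monotone in $\eps$, so we may assume $\eps\le\eps_0$. Fix a real $\eta\in C_c^\infty(B(0,1))$ with integral $1$ and vanishing moments of orders $1,\dots,d-1$. Write $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$, and put
\[
\rho=\eta_\eps(x-\cdot),\qquad h=C(x,\cdot)-T\rho .
\]
We claim that
\begin{equation}\label{eq:three}
\|\rho\|_2\lesssim\eps^{-d/2},\qquad\langle\rho,T\rho\rangle=\log\frac1\eps+O(1),\qquad\|h\|_{L^2(V)}\lesssim\eps^{d/2}.
\end{equation}
Granting this, let $a_n=\langle\rho,e_n\rangle$ and $b_n=\langle h,e_n\rangle$. By \eqref{eq:spectral}, $\lambda_ne_n(x)=\lambda_na_n+b_n$. Bessel's inequality then gives
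\[
\sum_{\lambda_n>\eps^d}\lambda_ne_n(x)^2=\sum_{\lambda_n>\eps^d}\Big(\lambda_na_n^2+2a_nb_n+\frac{b_n^2}{\lambda_n}\Big)\le\langle\rho,T\rho\rangle+2\|\rho\|_2\|h\|_2+\eps^{-d}\|h\|_2^2,
\]
which is the assertion.

The first two parts of \eqref{eq:three} follow by scaling, since $g$ is bounded on $V\times V$. For the third we treat the two terms of \eqref{eq:cov} separately. With $L(z)=-\log|z|$, the logarithm contributes $(L-\eta*L)((x-y)/\eps)$ to $h(y)$. The function $L-\eta*L$ is locally square integrable, and it is $O(|z|^{-d})$ at infinity by Taylor's formula. So this contribution has norm $O(\eps^{d/2})$.

After multiplying $g$ by a cutoff equal to $1$ on $V\times V$, we may assume $g\in H^d(\R^{2d})$. Its contribution to $h(y)$ is $(u-\eta_\eps*u)(x)$, where $u=g(\cdot,y)$. Since $|1-\widehat\eta(\xi)|\lesssim\min(1,|\xi|^d)$, Fourier inversion and Cauchy--Schwarz give
\[
|(u-\eta_\eps*u)(x)|^2\lesssim\|u\|_{H^d(\R^d)}^2\int_{\R^d}\min(|\xi|^{-2d},\eps^{2d})\,d\xi\lesssim\eps^d\|u\|_{H^d(\R^d)}^2 .
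\]
Integrating in $y$ gives at most a constant times $\eps^d\|g\|^2_{H^d(\R^{2d})}$.
\end{proof}

We also need Gaussian concentration. If $A$ is a standard Gaussian vector in $\R^m$ and $F:\R^m\to\mathbf C$ is smooth and Lipschitz, then
\begin{equation}\label{eq:conc}
\|F(A)-\E F(A)\|_{L^p(\P)}\le\pi\sqrt p\,\operatorname{Lip}(F),\qquad p\ge2.
\end{equation}
Here is the proof of Maurey and Pisier \cite{Pisier}. Let $A'$ be an independent copy of $A$ and put $A_t=A\sin t+A'\cos t$. Then $F(A)-F(A')=\int_0^{\pi/2}\nabla F(A_t)\cdot\dot A_t\,dt$, and $\dot A_t$ is a standard Gaussian vector independent of $A_t$. Apply the inequalities of Jensen and Minkowski to the real and imaginary parts.

\begin{proof}[Proof of Theorem \ref{th:moments}]
The moments are finite by Proposition \ref{pr:formula}. To prove \eqref{eq:main}, take independent standard Gaussian variables $\xi_n$, and for $k\ge0$ set
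\[
Y_k=\sum_{\lambda_n>2^{-kd}}\sqrt{\lambda_n}\,\xi_ne_n,\qquad M_k=\int_K|f(x)|\,\wick{e^{i\beta Y_k(x)}}\,dx .
\]
Lemma \ref{le:KL} says that $e^{\beta^2\E Y_k(x)^2/2}\lesssim2^{k\beta^2/2}$ on $K$. In particular
\begin{equation}\label{eq:low}
|M_k|\lesssim2^{k\beta^2/2}\|f\|_2 .
\end{equation}

Condition on the variables $\xi_n$ that occur in $Y_{k-1}$. Then $M_k$ has mean $M_{k-1}$, and it is a smooth function of the finitely many $\xi_n$ with $2^{-kd}<\lambda_n\le2^{-(k-1)d}$. Shifting these by a vector $v$ changes $Y_k$ by at most $2^{-(k-1)d/2}|v|$ in $L^2(V)$. By $|e^{is}-e^{it}|\le|s-t|$ and Cauchy--Schwarz, the Lipschitz constant of $M_k$ is thus $\lesssim2^{-k(d-\beta^2)/2}\|f\|_2$. So \eqref{eq:conc} gives
\begin{equation}\label{eq:high}
\|M_k-M_{k-1}\|_{L^p(\P)}\lesssim\sqrt p\;2^{-k(d-\beta^2)/2}\|f\|_2 .
\end{equation}
Choose $\ell\ge0$ with $2^{\ell d}\le p<2^{(\ell+1)d}$. Use \eqref{eq:low} at level $\ell$ and sum \eqref{eq:high} over the higher levels. Since $\beta^2<d$,
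\[
\sup_{k\ge\ell}\|M_k\|_{L^p(\P)}\lesssim2^{\ell\beta^2/2}\big(1+\sqrt p\,2^{-\ell d/2}\big)\|f\|_2\lesssim p^{\beta^2/(2d)}\|f\|_2,
\]
with constants independent of $p$ and $f$.

By \eqref{eq:spectral}, the covariance of $Y_k$ tends to $C$ almost everywhere along a subsequence. Take $p=2N$, and let $q$ consist of $N$ charges of each sign. By \eqref{eq:formula}, \eqref{eq:wick} and Fatou's lemma,
\[
\E|\mu(f)|^{2N}\le\int_{K^{2N}}W_C(q,x)\prod_{j=1}^{2N}|f(x_j)|\,dx\le\sup_{k\ge\ell}\E|M_k|^{2N}.
\]
This proves \eqref{eq:main}. As $\beta^2/d<1$, expanding the exponential shows that all exponential moments of $|\mu(f)|$ are finite. The characteristic function of $(\operatorname{Re}\mu(f),\operatorname{Im}\mu(f))$ is then entire, so it is determined by the moments.
\end{proof}

The main theorem is now proved, and we turn to the companion results.

\subsection{Tail bounds}

The lower bound on moments below is the Jensen argument of \cite{GP} and \cite[Proposition 3.14]{JSW}.

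\begin{proof}[Proof of Corollary \ref{co:tails}]
By \eqref{eq:main} and Markov's inequality, $\P(|\mu(f)|>cN^{\beta^2/(2d)})\le e^{-N}$ for a large $c$ and all $N$. This is the upper bound.

For the lower bound, take a cube on which $f$ is bounded below by a positive constant, and cut it into $N=m^d$ equal cubes $Q_i$. In the formula \eqref{eq:formula} for $\E|\mu(f)|^{2N}$, keep only the configurations with one positive charge $x_i$ and one negative charge $y_i$ in each $Q_i$. There are $(N!)^2$ ways to label these, and
\begin{equation}\label{eq:dipoles}
W_C=\prod_ie^{\beta^2C(x_i,y_i)}\prod_{i<j}e^{-\beta^2I_{ij}},\quad I_{ij}=C(x_i,x_j)+C(y_i,y_j)-C(x_i,y_j)-C(y_i,x_j).
\end{equation}
Exchanging $x_i$ and $y_i$ preserves the first product and changes the sign of $I_{ij}$. So $I_{ij}$ has mean zero under the probability density proportional to the first product. By Jensen's inequality,
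\[
\E|\mu(f)|^{2N}\ge c_1^N(N!)^2\prod_i\iint_{Q_i^2}|x-y|^{-\beta^2}\,dx\,dy\ge c_2^NN^{\beta^2N/d}.
\]
Apply the Paley--Zygmund inequality to $|\mu(f)|^{2N}$, bounding its second moment by \eqref{eq:main}. This gives $\P(|\mu(f)|>c_3N^{\beta^2/(2d)})\ge e^{-c_4N}$. The claim follows because consecutive $d$th powers have bounded ratio.
\end{proof}

\subsection{Regularity}

Let $(\theta_k)_{k\ge0}$ be Littlewood--Paley kernels, so that $\|u\|_{B^s_{p,q}}$ is the $\ell^q$-norm of $(2^{ks}\|\theta_k*u\|_p)_k$. For part (ii) we use the squared local averages of $\mu$, which are studied in much finer detail for the GFF in \cite{ABJJ}.

\begin{proof}[Proof of Theorem \ref{th:regularity}]
(i) For $w$ supported in a fixed compact set, $0<\eps\le1$ and fixed $p<\infty$, Proposition \ref{pr:formula} and Lemma \ref{le:nn} give
\begin{equation}\label{eq:local}
\|\mu(w)\|_{L^p(\P)}\lesssim\eps^{-\beta^2/2}\big(\|w\|_1+\eps^d\|w\|_\infty\big).
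\end{equation}
Let $\psi\in C_c^\infty(U)$, $w=\psi\,\theta_k(x-\cdot)$ and $\eps=2^{-k}$. The bracket is then $\lesssim(1+|x|)^{-d-1}$, so $\E\|\theta_k*(\psi\mu)\|_p\lesssim2^{k\beta^2/2}$. Hence $\psi\mu\in B^s_{p,1}\subset B^s_{p,q}$ almost surely for $s<-\beta^2/2$. The case $p=\infty$ follows from Bernstein's inequality $\|\theta_k*u\|_\infty\lesssim2^{kd/p}\|\theta_k*u\|_p$ with $p$ large.

For the global statement it suffices to show that $W_C\lesssim R_1^{\beta^2/2}$ on all of $U^N$. Indeed, \eqref{eq:local} then extends to all bounded $w$ by \eqref{eq:L2} and Fatou's lemma, and we may take $\psi=\1_U$. If $g$ is bounded, use the matrix $G$ of Proposition \ref{pr:formula} with $s_j=r_j$. For the GFF we have $C=2\pi\int_0^\infty P_t\,dt$, where the Dirichlet heat kernel $P_t$ is positive semidefinite, and we use
\[
G_{jk}=2\pi\int_0^1\1_{\{t>r_j^2\}}\1_{\{t>r_k^2\}}P_t(x_j,x_k)\,dt .
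\]
Here $0\le P_t(x,y)\le(4\pi t)^{-1}e^{-|x-y|^2/(4t)}$, and $\int_1^\infty P_t\,dt$ is bounded because $U$ is. So again $G_{jj}\le\log\max(1,1/r_j)$, and $G_{jk}=C(x_j,x_k)+O(1)$ for $j\ne k$.

(ii) Fix a closed ball $B\subset U$ and a smooth bump function $\eta\ge0$. For small $\eps=2^{-k}$ and $x\in B$, put $Z_\eps(x)=\eps^{\beta^2}|\eta_\eps*\mu(x)|^2$. By \eqref{eq:formula} and \eqref{eq:local}, $\E Z_\eps(x)\gtrsim1$ and $\E Z_\eps(x)^2\lesssim1$, uniformly on $B$.

For $x\ne y$, the formula for $\E Z_\eps(x)Z_\eps(y)$ involves \eqref{eq:dipoles} with $x_1,y_1$ near $x$ and $x_2,y_2$ near $y$. Since $C$ is continuous at $(x,y)$, we have $I_{12}\to0$ uniformly as $\eps\to0$. Thus $\operatorname{Cov}(Z_\eps(x),Z_\eps(y))\to0$. By bounded convergence the variance of $\int_BZ_\eps$ tends to $0$, so $\P(\int_BZ_\eps\ge c)\to1$ for some $c>0$. H\"older's inequality gives
\[
\Big(\int_BZ_\eps\Big)^3\le\Big(\int_BZ_\eps^{1/2}\Big)^2\int_BZ_\eps^2 ,
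\]
and the last factor has bounded expectation. Therefore the event $\{\int_BZ_\eps^{1/2}\to0\}$ has probability zero.

This event occurs if $\mu$ is a complex measure, since then $\|\eta_\eps*\mu\|_{L^1(B)}=O(1)$. It also occurs if $\mu\in B^s_{p,q,loc}(U)$ with $-\beta^2/2<s<0$, by the standard bound $\|\eta_\eps*u\|_p\lesssim\eps^s\|u\|_{B^s_{p,q}}$ for $s<0$. Larger $s$ give smaller spaces.

The Triebel--Lizorkin case follows from $B^s_{p,1}\subset F^s_{p,q}\subset B^s_{p,\infty}$.
\end{proof}

\section{The scaling limit of the XOR-Ising spin field}\label{sec:ising}

\subsection{Spin correlation functions}

Consider the critical nearest-neighbour Ising model on the half-open faces of $\delta\mathbf Z^2$ contained in $U$, with spin $+1$ on all other faces. Let $\sigma_\delta(x)$ be the spin of the face containing $x$. We quote \cite[Theorem 1.2]{CHI} in squared form, with the lattice constant normalized as in \cite[Section 4.1]{JSW}.

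\begin{theorem}[Chelkak, Hongler and Izyurov]\label{th:CHI}
For distinct $x_1,\dots,x_N\in U$,
\[
\lim_{\delta\to0}\Big(\delta^{-N/8}\,\E\prod_{j=1}^N\sigma_\delta(x_j)\Big)^2=2^{-N}\prod_{j=1}^N\kappa(x_j)\sum_{q\in\{\pm1\}^N}\prod_{j<k}\left|\frac{\varphi(x_j)-\varphi(x_k)}{\varphi(x_j)-\overline{\varphi(x_k)}}\right|^{q_jq_k/2}.
\]
\end{theorem}

By \eqref{eq:green}, the last product is $W_C(q,x)$ with $\beta^2=1/2$. To integrate this limit we need a majorant. We obtain it by the disjoint-box argument used in \cite{FM} and \cite{JSW}.

\begin{lemma}\label{le:spins}
For compact $K\subset U$ there is $c$ such that, for all $N$, all $\delta$ and distinct $x_1,\dots,x_N\in K$,
\[
\delta^{-N/8}\Big|\E\prod_{j=1}^N\sigma_\delta(x_j)\Big|\le c^NR_1(x)^{1/8}.
\]
\end{lemma}

\begin{proof}
Let $m(\ell)$ be the mean of the central spin in a box of $(2\ell+1)^2$ faces with $+$ boundary conditions. Theorem \ref{th:CHI} for one point in a square gives $m(\ell)\lesssim\ell^{-1/8}$.

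Put $s_j=\min(r_j,\operatorname{dist}(K,\partial U))$. If $s_j\ge100\delta$, center such a box with $\ell_j=\lfloor s_j/(10\delta)\rfloor$ at the face of $x_j$. The box and its adjacent faces lie in $B(x_j,s_j/4)$. These discs are disjoint and contained in $U$, and each contains only one of the points.

Condition on the spins outside the boxes. The central spins become independent. By monotonicity in the boundary conditions and spin-flip symmetry, their means are at most $m(\ell_j)\lesssim(\delta/s_j)^{1/8}$ in absolute value. For the remaining $j$, use $|\sigma_\delta(x_j)|=1\lesssim(\delta/s_j)^{1/8}$. Finally, $1/s_j\lesssim\max(1,1/r_j)$.
\end{proof}

\subsection{Convergence of the critical and the perturbed fields}

\begin{proof}[Proof of Theorem \ref{th:ising}]
By independence of the two spin fields,
\[
\E\Phi_\delta(f)^N=\int\Big(\delta^{-N/8}\,\E\prod_j\sigma_\delta(x_j)\Big)^2\prod_jf(x_j)\,dx .
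\]
By Lemma \ref{le:spins} the integrand is dominated by $c^{2N}R_1^{1/4}\prod_j|f(x_j)|$. By Lemma \ref{le:nn} with $\eps=N^{-1/2}$, this majorant has integral at most $c_1^NN^{N/8}$. Dominated convergence, Theorem \ref{th:CHI} and \eqref{eq:formula} give
\[
\lim_{\delta\to0}\E\Phi_\delta(f)^N=2^{-N}\sum_q\int W_C(q,x)\prod_j(\kappa f)(x_j)\,dx=\E\Phi(f)^N .
\]
For the GFF, $g$ is smooth, so $\Phi(f)$ has exponential moments by Theorem \ref{th:moments}. Convergence of moments therefore implies convergence in law.

By linearity and the Cram\'er--Wold theorem, $(\Phi_\delta(f),\Phi_\delta(\psi))$ converges in law to $(\Phi(f),\Phi(\psi))$. The bound $c_1^NN^{N/8}$ on the moments also gives $\sup_\delta\E e^{2\Phi_\delta(\psi)}<\infty$. By uniform integrability,
\[
\E F(\Phi_\delta(f))e^{\Phi_\delta(\psi)}\to\E F(\Phi(f))e^{\Phi(\psi)}
\]
for every bounded continuous $F$. Divide by the case $F=1$.
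\end{proof}

\appendix

\section{Dependence of the constant on the support}\label{app}

This appendix is not used above. We construct a smooth bounded $g$ on $(0,1)^2$ for which no single constant $c$ gives $\E|\mu(f)|^{2N}\le c^N\|f\|_\infty^{2N}N^{\beta^2N}$ for all $f\in C_c^\infty(0,1)$ and all $N$.

Start from the covariance $\sum_{k\ge1}k^{-1}\cos k(x-y)=-\log|2\sin\frac{x-y}2|$, and consider the block $B_n(z)=\sum_{n<k\le n^2}k^{-1}\cos kz$. Summation by parts gives $|B_n(z)|\lesssim1/(n|z|)$ for $|z|\le1$. Sample $k_1,\dots,k_n\in(n,n^2]$ independently, with weights proportional to $1/k$, and put $B_n'(z)=B_n(0)\,n^{-1}\sum_i\cos k_iz$. Both functions have Lipschitz constant at most $n^2\log n$. For large $n$, Hoeffding's inequality on a grid of spacing $n^{-3}$ provides a sample with $|B_n'-B_n|\le1$ on $[-1,1]$. Fix one.

Choose $\tau_j\in C_c^\infty(2^{-j-1},2^{-j})$ equal to $\pi/2$ on an interval $J_j$, and nonzero $f_j\in C_c^\infty(J_j)$ with $0\le f_j\le1$. Let $n_j$ increase rapidly, with $n_{j+1}>n_j^2$. For each $j$, with $n=n_j$ and $\tau=\tau_j$, replace the block $B_n(x-y)$ by the positive semidefinite kernel
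\[
\cos\tau(x)\cos\tau(y)\,B_n(x-y)+\sin\tau(x)\sin\tau(y)\,B_n'(x-y).
\]
This changes the covariance by
\[
\big(\cos(\tau(x)-\tau(y))-1\big)B_n(x-y)+\sin\tau(x)\sin\tau(y)\,(B_n'-B_n)(x-y).
\]
The first terms are $O(\|\tau_j'\|_\infty/n_j)$, hence summable. The second terms are bounded by $1$ and have disjoint supports. Only finitely many changes affect any compact subset of $(0,1)^2$. So the resulting $g$ is smooth and bounded.

On $J_j$ the new field can be realized as $Y+Y'$, where $Y'$ consists of the frequencies above $n^2$ and is independent of $Y$. The field $Y$ has variance at least $2\log n$. It is a combination of $4n$ independent standard Gaussian variables, with coefficients bounded by $1$. With probability at least $n^{-9n}$ all these variables are smaller than $n^{-2}$ in absolute value, and then
\[
\big|\E[\mu(f_j)\mid Y]\big|=\Big|\int f_j\,\wick{e^{i\beta Y}}\Big|\ge\tfrac12n^{\beta^2}\|f_j\|_1 .
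\]
For $N=\lceil n^{3/2}\rceil$, Jensen's inequality gives $N^{-\beta^2}(\E|\mu(f_j)|^{2N})^{1/N}\gtrsim n_j^{\beta^2/2}\|f_j\|_1^2$. This is unbounded if $n_j$ increases fast enough.

\end{document}
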